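\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\crr}{\mathcal{R}}
\newcommand{\bF}{\mathfrak{f}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
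\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\dk}{d_{\rm K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}

\begin{document}

\title[Local limit theorems for BMC]{Local limit theorems and optimal
rates for bifurcating Markov chains under $L^2$-ergodic conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bifurcating Markov chain (BMC) describes a trait in a population where
every individual splits in two. Bitseki Penda and Delmas proved a central
limit theorem for its additive functionals under $L^2$-ergodicity with
rate $\alpha$, a fourth moment, and a structural hypothesis on the kernel.
With a second moment and no structural hypothesis, we prove a local limit
theorem and convergence in total variation, and we identify the
obstructions to both. With a third moment we obtain the optimal rate, in
Kolmogorov distance and in total variation, on the whole Gaussian range
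$\alpha\le 2^{-1/2}$. In the super-critical regime the limit has a density
and the local theorem holds in $L^1$ for all $\alpha<1$. It holds
uniformly for $\alpha\le 2^{-1/3}$, and this threshold is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Bifurcating Markov chains (BMC) are Markov processes indexed by the binary
tree. They originate in the bifurcating autoregressive process (BAR) that
Cowan and Staudte \cite{CS} proposed for cell lineages, and their general
theory starts with Guyon \cite{Gu}. The fluctuations of their additive
functionals depend on the ergodic rate $\alpha$ of the trait along a random
lineage. As for multitype Galton--Watson processes \cite{KS}, there are
three regimes, according to the sign of $2\alpha^2-1$. Bitseki Penda and
Delmas established this under pointwise ergodic conditions \cite{BD1}, and
then under $L^2(\mu)$-ergodic conditions \cite{BD2}, where $\mu$ is the
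invariant law. Theorems 3.1 and 3.2 of \cite{BD2} give convergence in
distribution to a Gaussian law when $2\alpha^2\le1$. They apply to functions
in $L^4(\mu)$ and to kernels satisfying three multilinear inequalities
\cite[Assumption 2.4 (i)]{BD2}.
\medskip

For sums of independent variables, convergence in distribution is refined by
the local theorems of Gnedenko and Stone, by Prokhorov's theorem on total
variation, and by the rates of Berry--Esseen and Sirazhdinov--Mamatov; see
\cite{Pe,St,BC}. We prove the corresponding refinements of \cite{BD2}. The
moment conditions are those of the independent case, and the multilinear
inequalities are not used.
\begin{itemize}
\item[-] For functions in $L^2(\mu)$, a local limit theorem holds in all
three regimes, for the intervals whose length lies in an explicit closed
subgroup of $\R$. Under a non-singularity condition the convergence holds in
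total variation.
\item[-] The local theorem is uniform when $2\alpha^3\le1$. For every larger
$\alpha$ there is a BMC for which it is not.
\item[-] For functions in $L^3(\mu)$, the distance to the Gaussian law after
$n$ generations is at most of order $2^{-n/2}$ if $\alpha<1/2$, $n2^{-n/2}$
if $\alpha=1/2$, $(2\alpha^2)^{n/2}$ if $1/2<\alpha<2^{-1/2}$, and
$n^{-1/2}$ if $\alpha=2^{-1/2}$. Each of these orders is attained.
\end{itemize}

We know of no earlier local limit theorem for BMC on a general state space.
The closest argument is due to Mossel and Peres \cite{MP}. For finitely many
types and $2\alpha^2<1$, they combine \cite{KS} with the classical local
theorem for independent subtrees in order to couple the type counts issued
from different roots. For branching processes in continuous time, Dean and
Horton \cite{DH} prove functional limit theorems, and Cloez and Zalduendo
\cite{CZ} obtain a rate for smooth test functions under fourth moments and
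pointwise ergodicity. In our parameters their sub-critical rate reads
$(2\alpha^2)^{cn/2}$ with $c<1/2$. For ordinary Markov chains with an $L^2$
spectral gap, the Berry--Esseen and local theorems are proved in
\cite{HP,FHL} by perturbing a linear operator. On a tree the recursion for
characteristic functions is quadratic, and we argue by conditioning instead.
We borrow three classical devices: geometric blocks of frequencies, as for
the Galton--Watson process \cite{DS}; the extraction of a smooth component,
as in \cite{BC}; and Lindeberg's method with the remaining conditional
variance as a smoothing parameter, in the spirit of Bolthausen \cite{Bo}.
\medskip

Section \ref{sec:model} sets up the model and the assumptions, and Section
\ref{sec:results} states the results regime by regime. Section \ref{sec:ex}
treats the symmetric BAR and the examples that show sharpness. The local
theorems are proved in Section \ref{sec:local} and the rates in Section
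\ref{sec:rate}. Both proofs use the moment estimates gathered in Section
\ref{sec:moments}.

\section{Model and assumptions}\label{sec:model}

\subsection{Bifurcating Markov chains}

Let $\G_k=\{0,1\}^k$, with $\G_0=\{\emptyset\}$, let
$\T_n=\bigcup_{k\le n}\G_k$, and let $\T=\bigcup_k\G_k$. Let
$(S,\mathscr S)$ be a measurable space and $\cp$ a probability kernel from
$S$ to $S^2$. For a function $g$ on $S^3$ we write
$\cp g(x)=\int g(x,y,z)\,\cp(x,\rd y,\rd z)$.

\begin{defi}
A process $(X_u,u\in\T)$ is a BMC with kernel $\cp$ and initial law $\nu$ if
$X_\emptyset$ has law $\nu$ and if, given $\ch_k=\sigma(X_u,u\in\T_k)$, the
pairs $(X_{u0},X_{u1})$, $u\in\G_k$, are independent with laws
$\cp(X_u,\cdot)$.
\end{defi}

The trait along a uniformly chosen lineage is a Markov chain with kernel
\[
\cq(x,A)=\tfrac12\big(\cp(x,A\times S)+\cp(x,S\times A)\big).
\]
We write $\P$ when the initial law is $\nu$, and $\P_x$, $\P_\mu$ when it is
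$\delta_x$, $\mu$.

\subsection{Assumptions}

Let $\mu$ be an invariant probability measure of $\cq$. We denote by
$\|\cdot\|_p$ the norm of $L^p(\mu)$, and we set
$\langle\mu,f\rangle=\int f\,\rd\mu$ and $\tilde f=f-\langle\mu,f\rangle$.
The next three assumptions come from \cite{BD2}.

\begin{hyp}\label{hyp:gap}
There are $\alpha\in(0,1)$ and $M<\infty$ such that
$\|\cq^n\tilde f\|_2\le M\alpha^n\|f\|_2$ for all $n\in\N$ and
$f\in L^2(\mu)$.
\end{hyp}

\begin{hyp}\label{hyp:init}
There are $k_0\in\N$ and $M<\infty$ such that $\nu\cq^{k_0}\le M\mu$.
\end{hyp}

For $\nu=\mu$ we always take $k_0=0$. The third assumption is only needed
when $2\alpha^2\ge1$.

\begin{hyp}\label{hyp:gap2}
There are finitely many distinct numbers $\alpha_j=\alpha\theta_j$, $j\in J$,
with $|\theta_j|=1$, bounded projectors $\crr_j$ of the complex space
$L^2(\mu)$ with $\cq\crr_j=\crr_j\cq=\alpha_j\crr_j$, and constants
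$\beta<\alpha$ and $M<\infty$, such that for all $n\in\N$ and
$f\in L^2(\mu)$:
\[
\Big\|\cq^n\tilde f-\sum_{j\in J}\alpha_j^n\crr_jf\Big\|_2
\le M\beta^n\|f\|_2 .
\]
\end{hyp}

\begin{rem}
In \cite{BD2} the remainder is only required to be $o(\alpha^n)$ in operator
norm. This is not more general. Indeed $\crr_j$ is then the norm limit of
the Ces\`aro means of $f\mapsto\alpha_j^{-n}\cq^n\tilde f$, so it is bounded
and satisfies the commutation relations. For $n\geq 1$ the remainder is the
$n$-th power of $f\mapsto\cq\tilde f-\sum_j\alpha_j\crr_jf$, and this
operator therefore has spectral radius less than $\alpha$.
\end{rem}

\subsection{Notations for additive functionals}

Set $M_A(f)=\sum_{u\in A}f(X_u)$ for finite $A\subset\T$. Let
$\bF=(f_\ell,\ell\in\N)$ be a sequence of real measurable functions which is
bounded in $L^2(\mu)$. We study
\[
\boxed{Z_n=\sum_{\ell=0}^nM_{\G_{n-\ell}}(\tilde f_\ell),}
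\]
which is $2^{n/2}N_{n,\emptyset}(\bF)$ in the notation of \cite{BD2}. The
sequences $(f,0,0,\ldots)$ and $(f,f,\ldots)$ give $M_{\G_n}(\tilde f)$ and
$M_{\T_n}(\tilde f)$. The branching property takes the following form.
\begin{itemize}
\item[(B)] Given $\ch_m$, with $m\le n$, the variable $Z_n$ is the sum of an
$\ch_m$-measurable term and of independent variables with laws
$\P_{X_u}(Z_{n-m}\in\cdot)$, $u\in\G_m$.
\end{itemize}
We define, $\mu$-almost everywhere,
\[
g_k(x)=\E_x[Z_k]=\sum_{\ell=0}^k(2\cq)^{k-\ell}\tilde f_\ell(x),
\qquad v_k(x)=\Var_x(Z_k),
\]
and, for a real or complex $g\in L^2(\mu)$,
\[
Dg(x,y,z)=g(y)+g(z)-2\cq g(x),\qquad \Gamma g=\cp(|Dg|^2).
\]
When $2\alpha^2\ge1$ we put
$e_j=\sum_{\ell\ge0}(2\alpha_j)^{-\ell}\crr_jf_\ell$. The constant $\Sigma$
and the normalization $\sigma_n$ are given by:
\[
\begin{array}{lll}
2\alpha^2<1:&\Sigma=\sum_{k\ge0}2^{-k-1}\langle\mu,\Gamma g_k\rangle,
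&\sigma_n=(2^n\Sigma)^{1/2};\\[3pt]
2\alpha^2=1:&\Sigma=\frac12\sum_{j\in J}\langle\mu,\Gamma e_j\rangle,
&\sigma_n=(n2^n\Sigma)^{1/2};\\[3pt]
2\alpha^2>1:&\Sigma=\frac12\sum_{j\in J}\langle\mu,\Gamma e_j\rangle,
&\sigma_n=(2\alpha)^n.
\end{array}
\]
In the first two cases $\Sigma$ is the limit of $2^{-n}\E_\mu[Z_n^2]$ and of
$(n2^n)^{-1}\E_\mu[Z_n^2]$ respectively, see \eqref{eq:v} and
\eqref{eq:varcrit}. It is thus the asymptotic variance of \cite{BD2}. Let
$B_n=\sum_{k<k_0}M_{\G_k}(\tilde f_{n-k})$ be the contribution of the first
$k_0$ generations.

\begin{hyp}\label{hyp:f}
The sequence $\bF$ is bounded in $L^2(\mu)$, $\Sigma>0$, and
$B_n/\sigma_n\to0$ in probability.
\end{hyp}

If $\Sigma=0$, the limit is degenerate given $\ch_{k_0}$ and has no density.
The condition on $B_n$ is automatic if $k_0=0$, and also for
$M_{\G_n}(\tilde f)$ and $M_{\T_n}(\tilde f)$. In general it is needed
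already for convergence in distribution, since the $f_\ell$ can be changed
at will on a $\mu$-null set charged by $\nu$.

\begin{defi}
Under $\P_\mu$, let $Z_k'$ be a copy of $Z_k$ which is conditionally
independent of it given $X_\emptyset$. We denote by $\Lambda$ the smallest
closed subgroup of $\R$ that contains $Z_k-Z'_k$ almost surely for every
$k$. We call $\bF$ \emph{non-singular} if, for some $k$ and all $x$ in a set
of positive $\mu$-measure, the law of $Z_k$ under $\P_x$ has a non-zero
absolutely continuous part.
\end{defi}

When $\Sigma>0$, either $\Lambda=\R$ or $\Lambda=h\Z$ with $h>0$. If $\bF$
is non-singular then $\Lambda=\R$. In general $\Lambda$ cannot be read from
the laws of the $f_\ell$ under $\mu$.

\begin{ex}
Let $S=[0,1)$, let $X_{u0}$ be uniform, and let $X_{u1}=X_u-X_{u0}$ modulo
$1$. Then $\cq(x,\cdot)=\mu$ is the uniform law. For $f(x)=x$ we have
$M_{\G_n}(f)=X_\emptyset$ modulo $1$, and $\Lambda=\Z$ for
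$\bF=(f,0,\ldots)$.
\end{ex}

The local theorems concern the random probability densities
\[
\boxed{d_{n,w}(y)=\frac{\sigma_n}{w}\,
\P\big(\sigma_ny\le Z_n<\sigma_ny+w\,\big|\,\ch_{k_0}\big),
\qquad y\in\R,\ w>0.}
\]
Throughout, $G$ is a standard Gaussian variable independent of $X$, and
$\varphi$ is its density. We write $\cl$ for a law, and $\dk$ and $\dtv$ for
the Kolmogorov and total variation distances.

\section{Main results}\label{sec:results}

\subsection{The sub-critical case: $2\alpha^2<1$}

\begin{theo}\label{th:sub}
Let Assumptions \ref{hyp:gap}, \ref{hyp:init} and \ref{hyp:f} hold with
$2\alpha^2<1$. Then $Z_n/\sigma_n$ converges in distribution to $G$, and the
following holds.
\begin{itemize}
\item[(i)] For $w>0$, we have $\E\|d_{n,w}-\varphi\|_\infty\to0$ if and only
if $w\in\Lambda$.
\item[(ii)] If $\bF$ is non-singular, then
$\E\big[\dtv\big(\cl(Z_n/\sigma_n|\ch_{k_0}),\cl(G)\big)\big]\to0$. The
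converse is true when $k_0=0$.
\item[(iii)] Suppose that $\bF$ is bounded in $L^p(\mu)$ for some
$p\in(2,3]$ and that $\sup_n\E|B_n|<\infty$. Then there is $C<\infty$ such
that, for all $n\ge1$,
\[
\dk\big(\cl(Z_n/\sigma_n),\cl(G)\big)\le C\ep_n,\quad\text{where}\quad
\ep_n=2^{-n(p-2)/2}\sum_{k=0}^n(2^{p-1}\alpha^2)^{k/2}.
\]
If $\bF$ is non-singular, the same bound holds for $\dtv$.
\end{itemize}
\end{theo}

Taking expectations removes the conditioning. For instance, (i) gives for
every positive $w\in\Lambda$:
\[
\sup_{z\in\R}\Big|\frac{\sigma_n}{w}\,\P(z\le Z_n<z+w)
-\varphi(z/\sigma_n)\Big|\xrightarrow[n\to\infty]{}0 .
\]
The converse statements in (i) and (ii) concern the conditional versions
only. For $p=3$, which covers the functions considered in \cite{BD2},
\[
\ep_n\asymp\begin{cases}
|\G_n|^{-1/2}&\text{if }\alpha<1/2,\\
n\,|\G_n|^{-1/2}&\text{if }\alpha=1/2,\\
(2\alpha^2)^{n/2}&\text{if }1/2<\alpha<1/\sqrt2 .
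\end{cases}
\]
Section \ref{sec:ex} shows that this is optimal for every $\alpha$. For
$p<3$ the rate is that of $2^n$ independent variables if
$2^{p-1}\alpha^2<1$, and it is the optimal $(2\alpha^2)^{n/2}$ if
$2^{p-1}\alpha^2>1$. We do not claim that the factor $n$ is needed when
$p<3$ and $2^{p-1}\alpha^2=1$.

\subsection{The critical case: $2\alpha^2=1$}

\begin{theo}\label{th:crit}
Let Assumptions \ref{hyp:gap}, \ref{hyp:init}, \ref{hyp:gap2} and
\ref{hyp:f} hold with $2\alpha^2=1$. Then all the conclusions of Theorem
\ref{th:sub} hold, with $\ep_n=n^{-1/2}$ in (iii) for every $p>2$.
\end{theo}

\subsection{The super-critical case: $2\alpha^2>1$}

The martingales $(2\alpha_j)^{-m}M_{\G_m}(e_j)$, $m\ge k_0$, converge in
$L^2(\P)$; see \cite{BD2} or Lemma \ref{lem:super} below. Let $W_j$ be their
limits. Let $\Theta$ be the compact set of limit points of
$(\theta_j^n)_{j\in J}$ as $n\to\infty$, and put
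$Y^\vartheta=\sum_j\vartheta_jW_j$ for $\vartheta\in\Theta$.

\begin{theo}\label{th:super}
Let Assumptions \ref{hyp:gap}, \ref{hyp:init}, \ref{hyp:gap2} and
\ref{hyp:f} hold with $2\alpha^2>1$, and let $\vartheta\in\Theta$. Almost
surely, $\cl(Y^\vartheta|\ch_{k_0})$ has a density $\lambda$. Let
$w\in\Lambda$ be positive, and let $n\to\infty$ along a sequence such that
$(\theta_j^n)_{j\in J}\to\vartheta$.
\begin{itemize}
\item[(i)] We have $\E\|d_{n,w}-\lambda\|_{L^1(\R)}\to0$.
\item[(ii)] If $\bF$ is non-singular, then
$\E\big[\dtv\big(\cl(Z_n/\sigma_n|\ch_{k_0}),
\cl(Y^\vartheta|\ch_{k_0})\big)\big]\to0$. The converse is true when
$k_0=0$.
\item[(iii)] If $2\alpha^3\le1$, then $\lambda$ can be chosen bounded and
continuous, and $\E\|d_{n,w}-\lambda\|_\infty\to0$.
\end{itemize}
For every $\alpha\in(2^{-1/3},1)$ there is an example with $\nu=\mu$ in
which the convergence in (iii) fails, even without conditioning.
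\end{theo}

No subsequence is needed when $\alpha$ is the only eigenvalue of modulus
$\alpha$.

\section{Application to the symmetric BAR and sharpness}\label{sec:ex}

From now on $c$ and $C$ are positive finite constants that do not depend on
$n$ and may change at each occurrence.

\subsection{Symmetric BAR}

Let $a\in(0,1)$, and let the two children of $u$ have traits $aX_u$ plus
independent standard Gaussian noises. Then $\mu$ is the centered Gaussian
law with variance $(1-a^2)^{-1}$. Assumptions \ref{hyp:gap} and
\ref{hyp:gap2} hold with $\alpha=a$, and Assumption \ref{hyp:init} holds
with $k_0=1$ for every Dirac mass \cite[Section 4.1]{BD2}.

Each $\cp(x,\cdot)$ is equivalent to $\mu\otimes\mu$. By considering $Z_1$,
we see that $\Lambda=\R$ if the law of $f_0$ under $\mu$ is non-lattice, and
that $\bF$ is non-singular if this law is not singular. If
$0<\mu(A)<1$, the counts $M_{\G_n}(\ind_A)$ and $M_{\T_n}(\ind_A)$ have
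$\Lambda=\Z$, and the theorems give the asymptotics of their point
probabilities. In this model the local theorem is uniform for every $a$, see
Remark \ref{rem:hyper}.

Now take $\nu=\delta_1$, $f_\ell(x)=x$ for all $\ell$, and $2a^2\le1$. Then
$\Sigma>0$, and $Z_n$ is Gaussian with mean $\sum_{k\le n}(2a)^k$ and
variance equivalent to $\sigma_n^2$. Hence
\[
\big|\P(Z_n\le0)-\tfrac12\big|\ge c\,\sigma_n^{-1}\sum_{k=0}^n(2a)^k .
\]
The right-hand side has the order of $\ep_n$ in Theorem \ref{th:sub} with
$p=3$ if $2a^2<1$, and the order $n^{-1/2}$ if $2a^2=1$. These rates are
therefore optimal, for $\dk$ and for $\dtv$.

\subsection{A countdown chain}

The previous lower bound comes from the bias. For $1/2<\alpha<1/\sqrt2$,
stationarity and symmetry do not improve the rate. Let $s\in(0,1)$ and
$S=\N\times\R$, a trait being a counter and a mark. Under $\mu$ these are
independent, the counter is at least $k$ with probability $s^k$, and the
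mark is standard Gaussian. If $j\ge1$, both children of $(j,y)$ have trait
$(j-1,y)$. If $j=0$, they are independent with law $\mu$. By lack of memory,
$\mu$ is invariant and $\|\cq\tilde f\|_2^2=s\|\tilde f\|_2^2$ for all $f$.

Take $s=\alpha^2<1/2$, $\nu=\mu$ and $\bF=(f,0,\ldots)$, where $f$ is the
mark. Given the counters, $Z_n/\sigma_n$ is centered Gaussian with some
variance $V$, and $\E[V]=1+O((2\alpha^2)^n)$ by \eqref{eq:v}. Let
$k=n/2+O(1)$ be the least integer with $4^k\ge2\sigma_n^2$, and let $N$ be
the number of individuals of $\G_{n-k}$ with counter at least $k$. If
$N\ge1$, then $2^k$ individuals of $\G_n$ share a mark, so $V\ge2$. We have
$\E[N]\asymp(2\alpha^2)^{n/2}$, and $\Var(N)\le C\E[N]$ by \eqref{eq:Mq}.
The second moment method gives $\P(V\ge2)\ge c(2\alpha^2)^{n/2}$. As
$H(v)=(1+v)^{-1/2}$ is strictly convex,
\[
\E\big[e^{-Z_n^2/(2\sigma_n^2)}\big]-\E\big[e^{-G^2/2}\big]
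=\E[H(V)]-H(1)\ge c\,\P(V\ge2)-C(2\alpha^2)^n .
\]
Since $e^{-y^2/2}$ has bounded variation, the Kolmogorov distance is at
least $c(2\alpha^2)^{n/2}$ for large $n$.

\subsection{The threshold $2\alpha^3=1$}\label{sec:threshold}

Let $2\alpha^3>1$ and choose $s\in(1/(2\alpha),\alpha^2)$. Keep the counters
of the previous model, and replace the marks by signs that evolve
independently of the counters: each child independently keeps the sign of
its mother with probability $(1+\alpha)/2$. Then $\cq$ is a tensor product.
Assumption \ref{hyp:gap2} holds with the single eigenvalue $\alpha$, the
orthogonal projector on the sign function, and $\beta=\sqrt s$.

Take $\nu=\mu$ and $\bF=(f,0,\ldots)$ with $f(j,y)=y\ind_{\{j=0\}}$. The
projection of $f$ is $(1-s)y$, so $\Sigma>0$. If the counter of the root
exceeds $n$, then $Z_n=0$. Hence, for every $w>0$,
\[
\E[d_{n,w}(0)]\ge w^{-1}s\,(2\alpha s)^n\xrightarrow[n\to\infty]{}\infty .
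\]
Each function $\E[d_{n,w}]$ is bounded, so no subsequence converges
uniformly. This proves the last assertion of Theorem \ref{th:super}.

\section{Proof of the local limit theorems}\label{sec:local}

\subsection{Conditional limits in distribution}

When $2\alpha^2\ge1$, we increase $\beta$ so that $2\beta>1$, and so that
$2\beta^2>1$ if $2\alpha^2>1$. Put $\bar g_k=\sum_j(2\alpha_j)^ke_j$ for
$k\in\Z$. Summing the bound of Assumption \ref{hyp:gap2} over $\ell$ gives
\begin{equation}\label{eq:gbar}
\|g_k-\bar g_k\|_2\le C(2\beta)^k,\qquad k\ge0 .
\end{equation}
The partial sums of $(\theta_j\bar\theta_{j'})^k$ are bounded for
$j\ne j'$. In the critical case, expanding $\Gamma\bar g_k$ thus yields
\begin{equation}\label{eq:varcrit}
\sum_{k<L}2^{-k-1}\langle\mu,\Gamma g_k\rangle=L\Sigma+O(1).
\end{equation}

\begin{lem}\label{lem:clt}
Under the assumptions of Theorem \ref{th:sub} or \ref{th:crit}, for every
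$r\ge k_0$, $\cl(Z_n/\sigma_n|\ch_r)$ converges weakly to $\cl(G)$ in
probability.
\end{lem}

\begin{proof}
The functions $h_k=2^{-k/2}g_k$ form a relatively compact subset of
$L^2(\mu)$. Indeed they tend to $0$ geometrically in the sub-critical case,
and \eqref{eq:gbar} applies in the critical case. In both cases
$\|g_k\|_2=o(\sigma_k)$, so the terms of \eqref{eq:dec} other than those
with $m\ge r$ are $o(\sigma_n)$ in probability. The terms with $m\ge r$,
divided by $\sigma_n$, form a martingale array with bracket
\[
\frac{2^{n-1}}{\sigma_n^2}\sum_{m=r}^{n-1}
2^{-m}M_{\G_m}(\Gamma h_{n-m-1}).
\]
If each average over $\G_m$ is replaced by the integral against $\mu$, this
expression tends to $1$.

The maps $g\mapsto2^{-m}M_{\G_m}(\tilde g)$ are uniformly bounded from
$L^1(\mu)$ to $L^1(\P)$ by \eqref{eq:first}. They tend to $0$ on $L^2(\mu)$
by \eqref{eq:Mq}, hence uniformly on the relatively compact set
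$\{\Gamma h_k\}\subset L^1(\mu)$. Moreover the $(Dh_k)^2$ are uniformly
integrable for $\mu(\rd x)\cp(x,\rd y,\rd z)$, and the increment attached to
$u\in\G_m$ is at most $C2^{-m/2}|D_uh_{n-m-1}|$ in absolute value. Fix a
level in the Lindeberg condition. There is then a sequence $\delta_m\to0$
such that generation $m$ contributes at most
\[
C\,2^n\sigma_n^{-2}\min\big(\|h_{n-m-1}\|_2^2,\delta_m\big)
\]
to the $L^1$ error in the bracket and to the expected Lindeberg sum. The sum
over $m$ tends to $0$, by dominated convergence in the sub-critical case and
by Ces\`aro's lemma in the critical case.

Every subsequence has a further subsequence along which the conditional
expectations of these errors given $\ch_r$ tend to $0$ almost surely, for
all rational levels. A martingale array whose bracket tends to $1$ and which
satisfies the Lindeberg condition is asymptotically standard Gaussian
\cite[Corollary 3.1]{HH}. We apply this under the conditional law.
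\end{proof}

The next lemma quantifies the super-critical convergence of \cite{BD2}. It
holds for any $\bF$ bounded in $L^2(\mu)$.

\begin{lem}\label{lem:super}
Under Assumptions \ref{hyp:init} and \ref{hyp:gap2} with $2\alpha^2>1$,
\[
\E\Big[\Big|\frac{Z_n-B_n}{\sigma_n}-\sum_j\theta_j^nW_j\Big|^2\Big]
\le C(\beta/\alpha)^{2n}.
\]
\end{lem}

\begin{proof}
Since $\cq e_j=\alpha_je_j$, we have
\begin{equation}\label{eq:W}
W_j=(2\alpha_j)^{-k_0}M_{\G_{k_0}}(e_j)
+\sum_{m\ge k_0}(2\alpha_j)^{-m-1}\sum_{u\in\G_m}D_ue_j .
\end{equation}
This orthogonal series converges in $L^2(\P)$ by \eqref{eq:first}. Thus
$\sum_j(2\alpha_j)^nW_j$ has the same expansion \eqref{eq:dec} as
$Z_n-B_n$, with $\bar g$ in place of $g$ and with $m$ running to infinity.
By orthogonality and \eqref{eq:gbar}, the second moment of the difference is
at most
\[
C\sum_{k=0}^n2^{n-k}(2\beta)^{2k}+C\sum_{k<0}2^{n-k}(2\alpha)^{2k}
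\le C(2\beta)^{2n}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:spread}
Under the assumptions of any of the three theorems, there are $\delta>0$,
$k_1\ge1$ and sets $A_k\in\mathscr S$ such that, for $k\ge k_1$,
\begin{equation}\label{eq:spread}
\mu(A_k)\ge\delta\quad\text{and}\quad
\P_x\big(\delta<|Z_k-Z_k'|/\sigma_k<1/\delta\big)\ge\delta
\quad\text{for all }x\in A_k .
\end{equation}
In the super-critical case the $A_k$ can be taken from a finite family.
\end{lem}

\begin{proof}
We work with $\nu=\mu$. If $2\alpha^2\le1$, use Lemma \ref{lem:clt} with
$r=0$ and the portmanteau theorem. Let $2\alpha^2>1$ and
$\vartheta\in\Theta$. By \eqref{eq:W},
\[
\int\Var_x(Y^\vartheta)\,\mu(\rd x)=\sum_{m\ge0}2^m\Big\langle\mu,
\cp\Big(\Big|\sum_j\vartheta_j(2\alpha_j)^{-m-1}De_j\Big|^2\Big)
\Big\rangle .
\]
If this vanished, a Vandermonde system would give $De_j=0$ for all $j$,
contradicting $\Sigma>0$. So there are $\delta>0$ and a set $A_\vartheta$ of
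positive measure such that, under $\P_x$ with $x\in A_\vartheta$, the
distance between two independent copies of $Y^\vartheta$ lies in
$(2\delta,1/(2\delta))$ with probability at least $2\delta$.

By Lemma \ref{lem:super}, $\E_x|Z_k/\sigma_k-\sum_j\theta_j^kW_j|^2$ is
summable in $k$ for $\mu$-almost every $x$. By Egorov's theorem we may
shrink $A_\vartheta$ so that this quantity tends to $0$ uniformly on it, and
so that the $\E_x|W_j|^2$ are bounded on it. After decreasing $\delta$,
\eqref{eq:spread} holds with $A_k=A_\vartheta$ whenever $k$ is large and
$(\theta_j^k)_j$ lies in a suitable neighborhood of $\vartheta$. Finitely
many of these neighborhoods cover $\Theta$, and their union contains
$(\theta_j^k)_j$ for all large $k$.
\end{proof}

\subsection{A smoothing lemma}

\begin{lem}\label{lem:smooth}
Let $a:\R\to[0,1]$ be a non-zero element of $L^1(\R)$. There are
$\eta,c,C>0$ with the following property. Let $\zeta_1,\ldots,\zeta_N$ be
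independent, and suppose that $\cl(\zeta_i)\ge a_i(y)\,\rd y$ with
$0\le a_i\le1$ and $\|a_i-a\|_{L^1(\R)}\le\eta$. Then the law of
$N^{-1/2}\sum_i\zeta_i$ is within $Ce^{-cN}$ in total variation of a law
with a density whose first three derivatives have $L^1(\R)$ norm at most
$C$.
\end{lem}

\begin{proof}
We may assume that $N$ is large. As $a*a$ is continuous and non-zero, there
is $\eta>0$ such that $a*a\ge3\eta$ on an interval of length $\eta$. There,
$a_i*a_{i'}\ge\eta$. Each sum $\zeta_{2i-1}+\zeta_{2i}$ can thus be
generated by tossing a coin with success probability $\eta^2$ and, in case
of success, drawing a uniform variable on this interval. Outside an event of
probability $Ce^{-cN}$ there are at least $3N'$ successes, where
$N'=\lfloor\eta^2N/12\rfloor$.

The sum of $N'$ such uniform variables has a unimodal density, which is at
most $C/\sqrt{N'}$ by Fourier inversion. The derivative of this density
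therefore has $L^1$ norm at most $C/\sqrt{N'}$. Given the coins,
$\sum_i\zeta_i$ contains three independent sums of this kind. Put at most
one derivative on each of them, rescale, and average over the coins.
\end{proof}

\subsection{From weak convergence to local convergence}

The following proposition uses neither Assumption \ref{hyp:gap2} nor the
form of the limit. For $A\in\mathscr S$ we consider the event
\[
\ce_m(A)=\{M_{\G_m}(\ind_A)<2^{m-1}\mu(A)\}.
\]

\begin{prop}\label{prop:transfer}
Let Assumptions \ref{hyp:gap} and \ref{hyp:init} hold with any $\alpha<1$.
Let $(\sigma_n)$ be any sequence that increases to infinity, satisfies
$\sigma_{n+1}\le b\sigma_n$ for some $b$, and satisfies \eqref{eq:spread}.
Let $Y$ be a random variable such that, along some subsequence,
\[
\E[e^{isZ_n/\sigma_n}|\ch_r]\to\E[e^{isY}|\ch_r]
\quad\text{in probability, for all $s\in\R$ and $r\ge k_0$.}
\]
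Then $\cl(Y|\ch_{k_0})$ almost surely has a density $\lambda$. Along the
subsequence, and for positive $w\in\Lambda$:
\begin{itemize}
\item[(a)] $\E\|d_{n,w}-\lambda\|_{L^1(\R)}\to0$.
\item[(b)] If $\bF$ is non-singular, then
$\E[\dtv(\cl(Z_n/\sigma_n|\ch_{k_0}),\cl(Y|\ch_{k_0}))]\to0$.
\item[(c)] Put $b_m=\sup_{k\ge k_1}\sigma_{k+m}/\sigma_k$ and suppose that
\begin{equation}\label{eq:U}
\sum_mb_m\sup_{k\ge k_1}\P(\ce_m(A_k))<\infty,\qquad
\sigma_m\P(\ce_m(A))\to0\ \text{ whenever }\mu(A)>0 .
\end{equation}
Then $\lambda$ can be chosen bounded and continuous, and
$\E\|d_{n,w}-\lambda\|_\infty\to0$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\chi_k(t,x)=\E_x[e^{itZ_k}]$ and
$\Phi_{n,r}(t)=\E[e^{itZ_n}|\ch_r]$. Let $T=\pi/h$ if $\Lambda=h\Z$, and let
$T>0$ be arbitrary if $\Lambda=\R$.
\medskip

\textbf{Step 1: blocks of frequencies.} Call $(I,k,A)$ a block with constant
$c>0$ if $\mu(A)\ge c$ and $|\chi_k(t,x)|\le e^{-c}$ for all $t\in I$ and
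$x\in A$. By (B),
$|\Phi_{n,n-k}(t)|=\prod_{u\in\G_{n-k}}|\chi_k(t,X_u)|$. Hence, for a block
and $n-k\ge k_0$,
\begin{equation}\label{eq:block}
\E\Big[\sup_{t\in I}|\Phi_{n,k_0}(t)|\Big]
\le\P(\ce_{n-k}(A))+\exp(-c^22^{n-k-1}).
\end{equation}
Since $1-\cos y\ge y^2/3$ on $[-1,1]$, \eqref{eq:spread} gives, for
$x\in A_k$ and $|t|\le\delta/\sigma_k$,
\[
1-|\chi_k(t,x)|^2=\E_x[1-\cos t(Z_k-Z_k')]\ge\delta^3\sigma_k^2t^2/3 .
\]
With $I_k=\{\delta/\sigma_{k+1}\le|t|\le\delta/\sigma_k\}$, the triples
$(I_k,k,A_k)$, $k\ge k_1$, are therefore blocks with a common constant. They
cover $\{0<|t|\le\delta/\sigma_{k_1}\}$.

If $0<|t_0|\le T$, then $t_0\Lambda\not\subset2\pi\Z$. So, for some $k$, we
have $|\chi_k(t_0,x)|<1$ on a set of positive measure. By continuity in $t$,
this set is the union over the integers $l\geq 1$ of the sets
$\{x:\sup_{|t-t_0|\le1/l}|\chi_k(t,x)|\le e^{-1/l}\}$, one of which has
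positive measure. By compactness, finitely many further blocks, which depend
on $T$ but not on $n$, cover $\{\delta/\sigma_{k_1}\le|t|\le T\}$.
\medskip

\textbf{Step 2: the tail of the Fourier integral.} Set
\[
J_{n,r}(R,T)=\sigma_n\int_{R/\sigma_n\le|t|\le T}|\Phi_{n,r}(t)|\,\rd t .
\]
We claim that there are $r\ge k_0$ and $N\ge1$ such that, for large $R$,
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\E\big[J_{n,r}(R,T)^{1/N}\big]\le\omega(R),
\end{equation}
where $\omega$ does not depend on $T$ and tends to $0$ at infinity. We also
claim that under \eqref{eq:U} one can take $r=k_0$ and $N=1$.

If $I_k$ meets the domain of integration, then
$n-k\ge m_R:=\log_b(R/\delta)$, and its Lebesgue measure satisfies
$\sigma_n|I_k|\le2\delta b_{n-k}\le2\delta b^{n-k}$. Each of the further
blocks satisfies $\sigma_n|I|\le C\sigma_{n-k}$. Under \eqref{eq:U}, the
claim follows by summing \eqref{eq:block}: the further blocks contribute
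$o(1)$, and the $I_k$ contribute at most the tail, from $m_R$ on, of a
convergent series.

In general, \eqref{eq:block} and \eqref{eq:bad} with $\nu=\mu$ give
$\rho<1$ such that, for all our blocks and $n\ge k$,
\[
\int\sup_{t\in I}|\chi_n(t,x)|\,\mu(\rd x)\le C\rho^{n-k},
\]
with the same $C$ for all the $I_k$. Choose $r\ge k_0$ such that $N=2^r$
satisfies $b^{1/N}\rho<1$. By (B),
$|\Phi_{n,r}(t)|\le\max_{u\in\G_r}|\chi_{n-r}(t,X_u)|^N$. Since
$y\mapsto y^{1/N}$ is subadditive,
\[
J_{n,r}(R,T)^{1/N}\le\sum_{I}(\sigma_n|I|)^{1/N}
\sum_{u\in\G_r}\sup_{t\in I}|\chi_{n-r}(t,X_u)|,
\]
where $I$ runs over the blocks that meet the domain. By \eqref{eq:first},
the expectation is at most $C\sum_{m\ge m_R}(b^{1/N}\rho)^m+o(1)$. This
proves \eqref{eq:tail}.
\medskip

\textbf{Step 3: inversion.} Define $d^r_{n,w}$ as $d_{n,w}$ with $\ch_r$ in
place of $\ch_{k_0}$, and set
\[
\lambda_{n,R}(y)=\frac1{2\pi}\int_{-R}^Re^{-isy}\,
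\Phi_{n,r}(s/\sigma_n)\,\rd s .
\]
For each $\epsilon\in(0,1)$ there is an admissible $T$ such that
\begin{equation}\label{eq:inv}
\|d^r_{n,w}-\lambda_{n,R}\|_\infty\le J_{n,r}(R,T)+R\epsilon+o(1),
\end{equation}
where $R$ is fixed and $o(1)$ is deterministic.

Suppose first that $\Lambda=h\Z$. For $\mu$-almost every $x$, the law of
$Z_k$ under $\P_x$ is carried by a coset of $h\Z$. By (B), so is
$\cl(Z_n|\ch_r)$. The interval $[\sigma_ny,\sigma_ny+w)$ contains exactly
$w/h$ points $z$ of this coset, and $d^r_{n,w}(y)$ is the average over them
of $\frac{\sigma_n}{2\pi}\int_{-T}^Te^{-itz}\Phi_{n,r}(t)\,\rd t$. As
$|z-\sigma_ny|\le w$, we get \eqref{eq:inv}.

Suppose now that $\Lambda=\R$. For $T$ large there are continuous integrable
functions $\psi_-\le w^{-1}\ind_{[0,w)}\le\psi_+$ with
$\int(\psi_+-\psi_-)\le\epsilon$, whose Fourier transforms $\hat\psi_\pm$
vanish outside $[-T,T]$. These are the Selberg functions, see \cite{Va}.
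Then $d^r_{n,w}(y)$ lies between the two numbers
\[
\frac{\sigma_n}{2\pi}\int_{-T}^T\hat\psi_\pm(t)\,e^{-it\sigma_ny}\,
\Phi_{n,r}(t)\,\rd t .
\]
The $\hat\psi_\pm$ are continuous, bounded by $2$, and satisfy
$|\hat\psi_\pm(0)-1|\le\epsilon$. This gives \eqref{eq:inv} again.
\medskip

\textbf{Step 4: proof of (a) and (c).} Let $\Psi(s)=\E[e^{isY}|\ch_r]$.
Along the subsequence,
$\E\int_{-R}^R|\Phi_{n,r}(s/\sigma_n)-\Psi(s)|\,\rd s\to0$ for each $R$.
With \eqref{eq:tail} and monotone convergence, this gives
$\E[(\int_{|s|\ge R}|\Psi|)^{1/N}]\le\omega(R)$. So $\Psi$ is almost surely
integrable, and $\cl(Y|\ch_r)$ has a bounded continuous density
$\lambda^r$. By \eqref{eq:inv},
\[
\limsup_n\E\big[\|d^r_{n,w}-\lambda^r\|_\infty^{1/N}\big]
\le2\omega(R)+(R\epsilon)^{1/N}.
\]
Letting $\epsilon\to0$ and then $R\to\infty$ shows that the left-hand side
is $0$. With $r=k_0$ and $N=1$, this is (c). In general, $d^r_{n,w}$ and
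$\lambda^r$ are probability densities, so Scheff\'e's lemma gives
$\E\|d^r_{n,w}-\lambda^r\|_{L^1(\R)}\to0$. Conditioning on $\ch_{k_0}$
yields (a), with $\lambda(y)=\E[\lambda^r(y)|\ch_{k_0}]$.
\medskip

\textbf{Step 5: proof of (b).} Take $k$ as in the definition of
non-singularity. Let $a_x$ be the minimum of $1$ and a jointly measurable
density of the absolutely continuous part of $\P_x(Z_k\in\cdot)$. The image
of $\mu$ by $x\mapsto a_x$ is a measure on the separable space $L^1(\R)$,
and its support contains a non-zero element $a$. Let $\eta$ be given by
Lemma \ref{lem:smooth}. The set $A=\{x:\|a_x-a\|_{L^1(\R)}\le\eta\}$ has
positive measure.

Let $U$ be uniform on $[0,1)$ and independent of $X$. Outside
$\ce_{n-k}(A)$, Lemma \ref{lem:smooth} applies to at least $c2^n$ of the
independent variables in (B) with $m=n-k$. The laws of $Z_n$ and $Z_n-U$
given $\ch_{n-k}$ are then within $C2^{-n/2}$ in total variation. As
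$\P(\ce_{n-k}(A))\to0$, the expected distance between their laws given
$\ch_{k_0}$ tends to $0$. Finally $d_{n,1}$ is the conditional density of
$(Z_n-U)/\sigma_n$, and $\Lambda=\R$. So (b) follows from (a).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{th:sub} and \ref{th:crit}, except (iii)]
By Lemmas \ref{lem:clt} and \ref{lem:spread}, Proposition
\ref{prop:transfer} applies with $Y=G$. Both $b_m$ and $\sigma_m$ are at
most $C\sqrt{(m+1)2^m}$, and $\rho_m\le(m+1)2^{-m}$ in \eqref{eq:bad}. So
\eqref{eq:U} holds, and the direct statements of (i) and (ii) follow.

If $w\notin\Lambda$, then $\Lambda=h\Z$. Let $z\in[0,h)$ belong to the coset
that carries $\cl(Z_n|\ch_{k_0})$. Since $z+w$ is not in this coset,
$d_{n,w}$ has at $z/\sigma_n$ a jump of size $(h/w)\,d_{n,h}(0)$. This size
tends to $(h/w)\varphi(0)>0$ in $L^1(\P)$, which prevents uniform
convergence to $\varphi$. If $k_0=0$ and $\bF$ is not non-singular, then
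$\cl(Z_n|\ch_0)$ is almost surely singular, and the distance in (ii) equals
$1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:super}]
By Lemmas \ref{lem:super} and \ref{lem:spread}, Proposition
\ref{prop:transfer} applies with $Y=Y^\vartheta$. This gives (i) and (ii),
the converse being proved as above. For (iii), let $\mu(A)>0$. Lemma
\ref{lem:super}, applied to $(\ind_A,0,\ldots)$, shows that
\[
H=\sup_{m\ge k_0}(2\alpha)^{-m}\big|M_{\G_m}(\ind_A)-2^m\mu(A)\big|
\]
is square integrable. On $\ce_m(A)$ we have $\alpha^{-m}\le2H/\mu(A)$.
Summing a geometric series gives
\[
\sum_{m\ge k_0}\alpha^{-2m}\,\P(\ce_m(A))
\le C\,\E[H^2]/\mu(A)^2<\infty .
\]
If $2\alpha^3\le1$, then $b_m=\sigma_m=(2\alpha)^m\le\alpha^{-2m}$. As the
$A_k$ belong to a finite family, \eqref{eq:U} holds. The counterexample was
given in Section \ref{sec:threshold}.
\end{proof}

\begin{rem}\label{rem:hyper}
Let $2\alpha^2>1$, and suppose that some power of $\cq$ is bounded from
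$L^2(\mu)$ to $L^p(\mu)$, with $p>2$. Then
$\|\cq^k\tilde g\|_p\le C\alpha^k\|g\|_p$. By \eqref{eq:burk} and Markov's
inequality, $\P(\ce_m(A))\le C\alpha^{pm}/\mu(A)^p$. So the conclusion of
Theorem \ref{th:super} (iii) holds as soon as $2\alpha^{p+1}<1$. For the
symmetric BAR, $\cq^k$ is a contraction from $L^2(\mu)$ to $L^p(\mu)$ when
$(p-1)a^{2k}\le1$ \cite{Ne}, so every $p$ is allowed.
\end{rem}

\section{Proof of the rates of convergence}\label{sec:rate}

We prove part (iii) of Theorems \ref{th:sub} and \ref{th:crit}. We may
assume that $p\le3$ and that $n$ is large. Put $q=p/2$. Let $\psi$ be the
indicator of a half-line or, if $\bF$ is non-singular, of any Borel set. No
constant below depends on $\psi$.

We cut the tree at generations $n-L$ and $m=n-K$, where the integers $K$ and
$L$, chosen later, satisfy
\[
K\le L\le n-k_0,\qquad m\geq 3,\qquad 2^m\sigma_K^2\ge\sigma_n^2/2 .
\]
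By Lemma \ref{lem:clt} with $\nu=\mu$ and the lower semicontinuity of the
variance, for all large $K$ there is a set $A$ with $\mu(A)\ge1/2$ on which
$v_K\ge\sigma_K^2/2$. If $\bF$ is non-singular, part (ii) allows us to
require also that, for $x\in A$, the law of $Z_K/\sigma_K$ under $\P_x$ is
within $\eta$ of $\cl(G)$ in total variation. Here $\eta$ is given by Lemma
\ref{lem:smooth} for $a=\varphi$. Set $U=2^{-m}M_{\G_m}(\ind_A)$.

List the individuals of generations $n-L,\ldots,m-1$ as
$u_1,\ldots,u_I$, generation after generation. Let $\cf_i$ be generated by
$\ch_{n-L}$ and the traits of the children of $u_1,\ldots,u_i$, so that
$\cf_I=\ch_m$. Set
\[
N_i=\E[Z_n/\sigma_n|\cf_i],\qquad V_i=\Var(Z_n/\sigma_n|\cf_i),\qquad
U_i=\E[U|\cf_i].
\]
We have $V_I=\sigma_n^{-2}M_{\G_m}(v_K)\ge U/4$, and so
$V_i\ge\E[V_I|\cf_i]\ge U_i/4$. Doob's inequality and \eqref{eq:Mq} give,
with $\rho_m$ defined in \eqref{eq:bad},
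\begin{equation}\label{eq:doob}
\P\big(\min_iU_i<1/4\big)\le16\,\E[(U-\mu(A))^2]\le C\rho_m .
\end{equation}
Finally, let $F(y,v)$ be $\E[\psi(y+\sqrt v\,G)]$ multiplied by a fixed
smooth function of $v$, equal to $0$ for $v\le1/64$ and to $1$ for
$v\ge1/32$. The derivatives of $F$ up to order three are bounded on $\R^2$,
and $\partial_vF=\frac12\partial_y^2F$ for $v\ge1/16$.

\subsection{Three estimates}

\begin{lem}\label{lem:R1}
We have $|\E[\psi(Z_n/\sigma_n)]-\E[F(N_I,V_I)]|\le CR_1$, where
\[
R_1=\rho_m+2^m\sigma_n^{-p}\,\E_\mu|Z_K|^p .
\]
\end{lem}

\begin{proof}
We condition on $\ch_m$ and work on $\{U\ge1/4\}$, whose complement is
controlled by \eqref{eq:doob}. By (B),
$Z_n/\sigma_n=N_I+\sum_{u\in\G_m}\zeta_u$, where the $\zeta_u$ are
independent and centered, with total variance $V_I\ge1/16$. Let
$\Delta=\sum_u\E[|\zeta_u|^p|\ch_m]$. By \eqref{eq:first},
$\E[\Delta]\le C2^m\sigma_n^{-p}\E_\mu|Z_K|^p$. It suffices to show that
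\[
\big|\E[\psi(Z_n/\sigma_n)|\ch_m]-F(N_I,V_I)\big|\le C\Delta+Ce^{-c2^m}.
\]
For a half-line, the Berry--Esseen inequality \cite[Chapter V]{Pe} bounds
the left-hand side by $CV_I^{-p/2}\Delta$.

For a Borel set, split $\G_m$ into two groups, each containing at least
$2^{m-3}$ individuals with trait in $A$. Apply Lemma \ref{lem:smooth} to
$2^{m-3}$ such individuals of the second group, and note that
$2^{(m-3)/2}\sigma_K\ge\sigma_n/4$. After integration over the second group,
$\psi$ becomes uniformly $Ce^{-c2^m}$-close to a function with three bounded
derivatives. By Taylor's formula, replacing the $\zeta_u$ of the first group
one at a time by centered Gaussian variables with the same variances costs
at most $C\Delta+Ce^{-c2^m}$ in all. These Gaussian variables have total
variance at least $1/32$, so integration over them turns $\psi$ into a
function with three bounded derivatives. We can then replace the second
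group at cost $C\Delta$.
\end{proof}

\begin{lem}\label{lem:R2}
We have $|\E[F(N_I,V_I)]-\E[F(N_0,V_0)]|\le C(\rho_m+R_2)$, where
\[
R_2=\sigma_n^{-p}\sum_{K\le k<L}2^{n-k}
\big(\|g_k\|_p^p+\|\tilde v_k\|_q^q\big).
\]
\end{lem}

\begin{proof}
Let $u=u_i\in\G_{n-k-1}$. By \eqref{eq:dec},
$\xi_i:=N_i-N_{i-1}=\sigma_n^{-1}D_ug_k$. By \eqref{eq:v},
\[
V_i-V_{i-1}=\sigma_n^{-2}\big(v_k(X_{u0})+v_k(X_{u1})-v_{k+1}(X_u)\big)
=\xi_i'-\E[\xi_i^2|\cf_{i-1}],
\]
where $\xi'_i=\sigma_n^{-2}D_u\tilde v_k$; we used that $D$ vanishes on
constants. Both $\xi_i$ and $\xi'_i$ are centered given $\cf_{i-1}$. For all
real $s,t$, with $F$ and its derivatives evaluated at $(y,v)$,
\[
\big|F(y+s,v+t)-F-s\,\partial_yF-t\,\partial_vF
-\tfrac12s^2\partial_y^2F\big|\le C(|s|^p+|t|^q).
\]
Indeed the left-hand side is at most $C(|s|^3+|st|+t^2)$ if $|s|,|t|\le1$,
and at most $C(1+s^2+|t|)$ otherwise.

Let $\tau$ be the first $i$ with $U_i<1/4$, or $I$ if there is none. On
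$\{\tau\ge i\}$ we have $V_{i-1}\ge1/16$. By the heat equation, the three
Taylor terms then have total conditional expectation $0$. With Jensen's
inequality we obtain
\[
\big|\E[F(N_\tau,V_\tau)]-\E[F(N_0,V_0)]\big|
\le C\sum_{i=1}^I\E\big[|\xi_i|^p+|\xi_i'|^q\big].
\]
This is at most $CR_2$ by \eqref{eq:first}. Replacing $\tau$ by $I$ costs
$C\rho_m$ by \eqref{eq:doob}.
\end{proof}

Write $V_0=\bar v+\hat V$, with
$\bar v=\sigma_n^{-2}2^{n-L}\langle\mu,v_L\rangle$ and
$\hat V=\sigma_n^{-2}M_{\G_{n-L}}(\tilde v_L)$. The number $\bar v$ is
bounded, by \eqref{eq:v} and \eqref{eq:varcrit}.

\begin{lem}\label{lem:R3}
We have
$|\E[F(N_0,V_0)]-\E[\psi(G)]|\le C(R_3+|\E\hat V|+\E|\hat V|^q)$, where
\[
R_3=\sigma_n^{-1}\big(1+\|g_{n-k_0}\|_2\big)
+\sigma_n^{-2}\sum_{k=L}^n2^{n-k}\|g_k\|_2^2+|\bar v-1| .
\]
\end{lem}

\begin{proof}
As $F$ is Lipschitz, replacing $N_0$ by $N_0'=N_0-B_n/\sigma_n$ costs
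$C/\sigma_n$. By \eqref{eq:dec} and \eqref{eq:first}, $|\E[N_0']|$ and
$\E[(N_0')^2]$ are at most $C$ times the first and second terms of $R_3$.
Now use $F(0,1)=\E[\psi(G)]$ and
\[
|F(s,1+t)-F(0,1)-s\,\partial_yF(0,1)-t\,\partial_vF(0,1)|
\le C(s^2+|t|^q).\qedhere
\]
\end{proof}

\subsection{The sub-critical case}

Put $\gamma=2\alpha^2<1$ and $\kappa=2^{p-1}\alpha^2=4^{q-1}\gamma$. Then
\[
\ep_n=2^{-n(q-1)}\sum_{k=0}^n\kappa^{k/2}
=\sum_{k=0}^n2^{-(n-k)(q-1)}\gamma^{k/2}.
\]
In particular, as $q-1\le1/2$,
\begin{equation}\label{eq:eps}
\ep_n\ge\max\Big(2^{-n(q-1)},\ \gamma^{n/2},\
2^{-n/2}\sum_{k=0}^n(2\alpha)^k\Big).
\end{equation}
We may assume that $\kappa>\max(1/2,\gamma^{q-1})$. This is automatic if
$\kappa\ge1$. If $\kappa<1$, it is obtained by increasing $\alpha$ until
$\kappa$ is close enough to $1$ from below, which does not change the order
of $\ep_n$.

By \eqref{eq:RT}, $\|g_k\|_p^p\le C(2\kappa)^k$. By Jensen's inequality,
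$\|\Gamma g_k\|_q^q\le C\|g_k\|_p^p$. Hence \eqref{eq:v} and \eqref{eq:RT}
give
\[
\|\tilde v_k\|_q\le C\sum_{j<k}(2\gamma^{q-1})^{(k-j)/q}(2\kappa)^{j/q}
\le C(2\kappa)^{k/q}.
\]
We fix a large $K$ and take $L=\lfloor n/2\rfloor+l$, where
$l=\lfloor\log_2n\rfloor$ if $(p,\alpha)=(3,1/2)$ and $l=0$ otherwise. Note
that $\kappa=1$ and $\ep_n=(n+1)2^{-n/2}$ in the first case. We have
$R_1\le C2^{-n(q-1)}$ and, using \eqref{eq:Mq},
\[
R_2+\E|\hat V|^q\le C2^{-n(q-1)}\sum_{k\le L}\kappa^k\le C\ep_n .
\]
Conditioning on $\ch_{k_0}$ and using \eqref{eq:RT}, we get
\begin{align*}
|\E\hat V|\le C2^{-n}\|(2\cq)^{n-L-k_0}\tilde v_L\|_q
&\le C2^{-n}(2\gamma^{q-1})^{(n-L)/q}(2\kappa)^{L/q}\\
&\le C\gamma^{n/2}(\kappa\gamma^{1-q})^{l/q}.
\end{align*}
The last factor equals $1$, except if $(p,\alpha)=(3,1/2)$, where it is at
most $n^{1/3}$. So $|\E\hat V|\le C\ep_n$.

Finally $\|g_k\|_2\le C\sum_{i\le k}(2\alpha)^i$, so the first term of $R_3$
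is at most $C\ep_n$ by \eqref{eq:eps}. By \eqref{eq:v}, the other two are at
most
\[
C\sum_{k\ge L}2^{-k}\|g_k\|_2^2\le
\begin{cases}
C2^{-L}&\text{if }\alpha<1/2,\\
Cn^22^{-L}&\text{if }\alpha=1/2,\\
C\gamma^L&\text{if }\alpha>1/2 .
\end{cases}
\]
In each case this is at most $C\ep_n$, by \eqref{eq:eps} and the choice of
$l$. Lemmas \ref{lem:R1}, \ref{lem:R2} and \ref{lem:R3} now give Theorem
\ref{th:sub} (iii).\qed

\subsection{The critical case}

Decrease $p>2$ so that $\beta^{2/p}<\alpha$, and let
$\Pi(z)=\prod_j(z-\alpha_j)$. The operator
$f\mapsto\Pi(\cq)\cq^k\tilde f$ has norm at most $C\beta^k$ on $L^2(\mu)$
and at most $C$ on $L^\infty(\mu)$. By interpolation its norm on $L^p(\mu)$
is at most $C\beta^{2k/p}$. Thus $(\cq^k\tilde f)_k$ solves in $L^p(\mu)$ a
linear recurrence whose characteristic roots are simple and of modulus
$\alpha$, with a right-hand side of norm at most $C\beta^{2k/p}\|f\|_p$.
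Variation of constants gives $\|\cq^k\tilde f\|_p\le C\alpha^k\|f\|_p$. Hence
$\|g_k\|_p\le C2^{k/2}$ and, by Jensen's inequality and \eqref{eq:burk},
\[
\|v_k\|_q^q\le\E_\mu|Z_k|^p\le C\sigma_k^p,\qquad k\geq 1 .
\]
Take $m=\lfloor\sqrt n\rfloor$ and $K=L=n-m$. Then $R_2=0$. Both $R_1$ and,
by \eqref{eq:Mq}, $\E|\hat V|^q$ are at most $Cm2^{-m(q-1)}$. So they are
$o(n^{-1/2})$, and so is $|\E\hat V|\le(\E|\hat V|^q)^{1/q}$. By
\eqref{eq:v} and \eqref{eq:varcrit}, $|\bar v-1|\le Cm/n$, and therefore
$R_3\le C(n^{-1/2}+m/n)\le Cn^{-1/2}$. This completes the proof of Theorem
\ref{th:crit}.\qed

\section{Moment estimates for BMC}\label{sec:moments}

This section only uses Assumptions \ref{hyp:gap} and \ref{hyp:init}. The
formula defining $Dg$ makes sense for $g\in L^1(\mu)$, and we write
$D_ug=Dg(X_u,X_{u0},X_{u1})$. Listed generation after generation, variables
of this form are martingale differences. We have
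$\E_x[M_{\G_m}(g)]=(2\cq)^mg(x)$, and $\cp(|Dg|^s)\le4^s\cq(|g|^s)$ for
$s\ge1$. Hence, for $m\ge k_0$,
\begin{equation}\label{eq:first}
\E[M_{\G_m}(|g|)]\le C2^m\|g\|_1,\qquad
\sum_{u\in\G_m}\E|D_ug|^s\le C2^m\|g\|_s^s .
\end{equation}
In particular, functions defined $\mu$-almost everywhere can be evaluated at
$X_u$ from generation $k_0$ on. Since $g_{k+1}=\tilde f_{k+1}+2\cq g_k$, a
telescoping sum gives, for $n\ge k_0$,
\begin{equation}\label{eq:dec}
Z_n=B_n+M_{\G_{k_0}}(g_{n-k_0})
+\sum_{m=k_0}^{n-1}\sum_{u\in\G_m}D_ug_{n-m-1}.
\end{equation}
Conditioning on $\ch_1$, and using $v_0=0$, we also get
\begin{equation}\label{eq:v}
v_{k+1}=\Gamma g_k+2\cq v_k,\qquad
v_k=\sum_{j<k}(2\cq)^{k-1-j}\,\Gamma g_j .
\end{equation}

\begin{lem}
Let $1<q\le2\le p<\infty$, $\gamma=2\alpha^2$, $i\geq 0$ and $m,n\ge k_0$.
Then:
\begin{gather}
\|(2\cq)^i\tilde g\|_q^q\le C(2\gamma^{q-1})^i\|g\|_q^q,\qquad
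\|(2\cq)^i\tilde g\|_p^p\le C(2^p\alpha^2)^i\|g\|_p^p,\label{eq:RT}\\
\E|M_{\G_m}(\tilde g)|^q\le C2^m\|g\|_q^q\sum_{i=0}^m\gamma^{i(q-1)},
\label{eq:Mq}\\
\big(\E|Z_n-B_n|^p\big)^{2/p}\le C\sum_{k=0}^n2^{n-k}\|g_k\|_p^2 .
\label{eq:burk}
\end{gather}
Moreover, if $\mu(A)>0$,
\begin{equation}\label{eq:bad}
\P(\ce_m(A))\le\frac{C\rho_m}{\mu(A)},\quad\text{where}\quad
\rho_m=2^{-m}\sum_{i=0}^m\gamma^i\le(m+1)\max(1/2,\alpha^2)^m .
\end{equation}
\end{lem}

\begin{proof}
The operator $g\mapsto\cq^i\tilde g$ has norm at most $2$ on $L^1(\mu)$ and
on $L^\infty(\mu)$, and at most $M\alpha^i$ on $L^2(\mu)$. The Riesz--Thorin
theorem gives \eqref{eq:RT}.

Martingale differences $\xi_i$ satisfy
$\E|\sum_i\xi_i|^q\le C\sum_i\E|\xi_i|^q$ \cite{vBE}. Apply this to
\eqref{eq:dec} for the sequence $(g,0,\ldots)$. By \eqref{eq:first},
\[
\E|M_{\G_m}(\tilde g)|^q\le C\sum_{i=0}^m2^{m-i}\|(2\cq)^i\tilde g\|_q^q ,
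\]
and \eqref{eq:Mq} follows from \eqref{eq:RT}. The case $q=2$ and Chebyshev's
inequality give \eqref{eq:bad}.

By the inequalities of Burkholder \cite[Theorem 2.10]{HH} and Minkowski,
martingale differences also satisfy
$(\E|\sum_i\xi_i|^p)^{2/p}\le C\sum_i(\E|\xi_i|^p)^{2/p}$. By concavity and
\eqref{eq:first}, $\sum_{u\in\G_m}(\E|D_ug|^p)^{2/p}\le C2^m\|g\|_p^2$.
Applied to \eqref{eq:dec}, these two bounds give \eqref{eq:burk}.
\end{proof}

\end{document}
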